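\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Kb}{\Bbbk}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\thh}{\mathbf{h}}
\newcommand{\tk}{\mathbf{k}}
\newcommand{\tg}{\mathbf{g}}
\newcommand{\tm}{\mathbf{m}}
\newcommand{\te}{\mathbf{e}}
\newcommand{\tone}{\mathbf{1}}
\newcommand{\wE}{\mathbf{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tp}{top}

\begin{document}

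\title[Homological dimension of Hadamard products]{The homological dimension of a Hadamard product of Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16T30; Secondary 18M80, 16E10}
\keywords{Species; Hopf monoid; Hadamard product; bar complex; homological dimension; cumulant.}

\begin{abstract}
Aguiar and Mahajan proved that the Hadamard product of a connected Hopf monoid in species with a free one is free. We compute the homological dimension of the Hadamard product of any two connected Hopf monoids. In characteristic zero, this gives a necessary and sufficient condition for the product to be free.

The formula shows that the dimension of the product is at most the smaller of the dimensions of the factors. Equality holds when both factors have a set-theoretic product, so for these the converse of the theorem of Aguiar and Mahajan is true. In general the converse is false: every triple of positive dimensions allowed by the inequality occurs. We also determine which sequences are dimension sequences of connected $q$-Hopf monoids for some $q$.
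\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\thh$ be a connected $p$-Hopf monoid and $\tk$ a connected $q$-Hopf monoid in the category of species. Their Hadamard product $\thh\times\tk$ is a connected $pq$-Hopf monoid. The first main result of Aguiar and Mahajan~\cite[Theorem~3.2]{AM14} states that if $\tk$ is free as a monoid, then so is $\thh\times\tk$. It rests on a rigidity theorem of Loday and Ronco~\cite{LR} and it implies a freeness theorem of Livernet~\cite{Liv}. Rigidity was later extended to all parameters that are not roots of unity~\cite[Chapter~13]{AM20}. These results say nothing when neither factor is free. They also leave open whether the product can be free in that case.

Freeness is the first case of a homological condition. Section~\ref{s:prelim} reviews the homological dimension $\hd\thh$ of a connected monoid. A free monoid has dimension at most $1$, and in characteristic $0$ the converse holds.

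Section~\ref{s:semistable} refines this invariant. Let $\xi$ be a real function with sum zero on a finite set $I$. The chains of subsets of $I$ on which $\xi$ has nonnegative sum span a subcomplex of the bar complex of $\thh$. We let $d_\xi(\thh)$ be the top degree of its homology. We let $r(\xi)$ be the rank of the family of subsets on which $\xi$ sums to zero.

Section~\ref{s:main} contains the main result (Theorem~\ref{t:main}):
\[
\hd(\thh\times\tk)=\sup_{I,\,\xi}\bigl(d_\xi(\thh)+d_{-\xi}(\tk)-r(\xi)\bigr).
\]
It holds over any field, for all $p$ and $q$, and with no further hypothesis on the factors. In characteristic $0$ it decides when $\thh\times\tk$ is free (Corollary~\ref{c:free}). It also gives
\begin{equation}\label{e:min}
\hd(\thh\times\tk)\leq\min(\hd\thh,\hd\tk).
\end{equation}

The next two sections examine the case of equality in~\eqref{e:min}. Section~\ref{s:linearized} proves equality when both products are linearized, as they are in most combinatorial examples. For such Hopf monoids, $\thh\times\tk$ is free if and only if one of the factors is (Corollary~\ref{c:converse}). Section~\ref{s:triples} shows that for nontrivial Hopf monoids in general, \eqref{e:min} is the only relation among the three dimensions (Theorem~\ref{t:triples}). In particular, two Hopf monoids of infinite homological dimension may have a free Hadamard product.

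Section~\ref{s:modules} gives a second form of~\eqref{e:min}, which contains the theorem of Aguiar and Mahajan in every characteristic. The same tool yields the optimal form of their condition on dimension sequences (Theorem~\ref{t:cumulants}).

Several ideas come from elsewhere. Kapranov and Schechtman~\cite{KS} relate bar complexes of braided bialgebras to perverse sheaves. Finkelberg, Kapranov and Schechtman~\cite{FKS} compute vanishing cycles and Fourier--Sato transforms of perverse sheaves on arrangements by means of complexes of faces in a half-space. Our complexes are of this kind. Lemma~\ref{l:acyclic} is a counterpart of their acyclicity theorem, and Section~\ref{ss:upper} is a combinatorial form of the principle that the Fourier transform exchanges products and convolutions. The proof of Lemma~\ref{l:acyclic} imitates the Harder--Narasimhan filtration~\cite{HN}. The arguments below do not use sheaf theory.

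\section{Hopf monoids and homological dimension}\label{s:prelim}

We fix notation and recall the bar complex. For background, see~\cite[Chapters~8, 9 and~11]{AM10}. The ground field $\Kb$ is arbitrary unless stated otherwise.

\subsection{Species and Hopf monoids}

A \emph{species} $V$ assigns a vector space $V[I]$ to each finite set $I$, functorially with respect to bijections. The \emph{Cauchy} and \emph{Hadamard} products are
\[
(V\cdot W)[I]=\bigoplus_{I=S\sqcup T}V[S]\otimes W[T],
\qquad
(V\times W)[I]=V[I]\otimes W[I].
\]
Their units are $\tone$ and $\wE$, respectively. Monoids and modules refer to the Cauchy product, and we write products as $x\otimes y\mapsto xy$. A monoid $\thh$ is \emph{connected} if $\thh[\emptyset]=\Kb$. In this case $\thh_+$ denotes its part on nonempty sets. It is \emph{free} if it is isomorphic to $\Tc(V)=\bigoplus_n V^{\cdot n}$ for a species $V$ with $V[\emptyset]=0$.

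A \emph{connected $q$-Hopf monoid} has in addition a coassociative and counital coproduct $\Delta_{S,T}:\thh[S\sqcup T]\to\thh[S]\otimes\thh[T]$, subject to the following axiom. Suppose $S\sqcup T=S'\sqcup T'$ and put
\[
A=S\cap S',\quad B=S\cap T',\quad C=T\cap S',\quad D=T\cap T'.
\]
If $\Delta_{A,B}(x)=\sum x_A\otimes x_B$ and $\Delta_{C,D}(y)=\sum y_C\otimes y_D$, then
\begin{equation}\label{e:comp}
\Delta_{S',T'}(xy)=q^{\abs{B}\abs{C}}\sum x_Ay_C\otimes x_By_D .
\end{equation}
Here $0^0=1$. In particular $\Delta_{S,T}(xy)=x\otimes y$, so the product maps are injective. When $q=1$ we speak of Hopf monoids. With the componentwise operations, the Hadamard product of a $p$-Hopf monoid and a $q$-Hopf monoid is a $pq$-Hopf monoid~\cite[Corollary~9.6]{AM10}.

\subsection{Hopf systems}

Much of our work takes place on a fixed finite set $I$. A \emph{Hopf system} $\tg$ on $I$ consists of spaces $\tg[S]$ for $S\subseteq I$, with $\tg[\emptyset]=\Kb$, and of products and coproducts as above. Bijections play no role. In~\eqref{e:comp} we allow any scalar depending on $B$ and $C$, provided it is $1$ when $B$ or $C$ is empty.

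A connected $q$-Hopf monoid restricts to a Hopf system on each finite set. We need three operations.
\begin{itemize}
\item Two systems on $I$ have a Hadamard product $M\times N$.
\item Systems $M$ and $N$ on disjoint sets $I$ and $I'$ have an \emph{external product} on $I\sqcup I'$, with $(M\boxtimes N)[S\sqcup S']=M[S]\otimes N[S']$.
\item For $i\neq j$ in $I$, keeping only the subsets that contain both or neither of $i$ and $j$ gives a system $\tg/ij$ on the set obtained from $I$ by \emph{merging} $i$ and $j$.
\end{itemize}

\subsection{The bar complex}

A \emph{composition} $F=(I_1,\dots,I_n)$ of $I$ is a sequence of disjoint nonempty blocks with union $I$. Its \emph{vertices} are the sets $I_1\cup\dots\cup I_t$ for $0<t<n$. We write $F\leq G$ if every vertex of $F$ is a vertex of $G$. Put $\tg(F)=\tg[I_1]\otimes\dots\otimes\tg[I_n]$.

The \emph{bar complex} $\Bc(\tg)[I]$ is the sum of the spaces $\tg(F)$, each placed in degree equal to its number of blocks. The differential is the alternating sum of the maps that delete a vertex by multiplying two adjacent factors. We omit $I$ when it is understood.

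For a complex $\Cc$, let $\tp\Cc$ be the largest $n$ with $H_n(\Cc)\neq0$, or $-\infty$ if there is none. The \emph{homological dimension} of a connected monoid is
\[
\hd\thh:=\sup_I\ \tp\Bc(\thh)[I].
\]

More generally, a left $\thh$-module $M$ has a bar complex $\Bc(\thh,M)[I]$. In degree $n$ it is the sum of the spaces
\begin{equation}\label{e:barM}
\thh[S_1]\otimes\thh[S_2\setminus S_1]\otimes\dots\otimes\thh[S_n\setminus S_{n-1}]\otimes M[I\setminus S_n]
\end{equation}
over the chains $\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_n\subseteq I$. It is exact in $M$, and $\Bc(\thh,\tone)=\Bc(\thh)$. Its homology in degree $0$ is $M/\thh_+M$. It has no other homology when $M$ is a \emph{free} module $\thh\cdot V$.

The next lemma is standard.

\begin{lemma}\label{l:res}
Let $\thh$ be a connected monoid.
\begin{enumerate}
\item Over the subsets of a fixed finite set, and disregarding bijections, the module $\tone$ has a free resolution of length at most $\hd\thh$.
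\item The monoid $\thh$ is free if and only if the module $\thh_+$ is free. In this case $\hd\thh\leq1$. In characteristic $0$, conversely, $\hd\thh\leq 1$ implies that $\thh$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $H_1\Bc(\thh,M)=0$, and choose a complement $V$ of $\thh_+M$ in $M$. The map $\thh\cdot V\to M$ is onto, by induction on cardinality. Its kernel $K$ satisfies $K=\thh_+K$ by the long exact sequence, so $K=0$ and $M$ is free. If $d=\hd\thh$ is finite, this applies to a $d$-th syzygy of $\tone$, which proves (1). In characteristic $0$ we may take $V$ to be a subspecies, so $\hd\thh\leq1$ implies that $\thh_+$ is a free module.

Finally, $\Tc(V)_+=\Tc(V)\cdot V$. Conversely, an isomorphism of modules $\thh\cdot V\cong\thh_+$ induces an isomorphism $\Tc(V)\cong\thh$, by induction on cardinality. The resolution $0\to\thh_+\to\thh\to\tone\to0$ then gives $\hd\thh\leq1$.
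\end{proof}

\section{Weights and semistable elements}\label{s:semistable}

We attach to each weight on $I$ a subcomplex of the bar complex. We show that it computes the homology of a smaller Hopf system.

\subsection{An acyclicity lemma}

Given $\xi:I\to\Rb$, write $\xi(S)=\sum_{i\in S}\xi(i)$. Let $\tg$ be a Hopf system on $I\neq\emptyset$ and let $t\geq\max(0,\xi(I))$. Let $\Cc(I,t)$ be the subcomplex of $\Bc(\tg)$ on the compositions all of whose vertices satisfy $\xi(S)>t$. Let
\[
K(I,t):=\{x\in\tg[I]\mid \Delta_{S,I\setminus S}(x)=0\text{ whenever }\xi(S)>t\}.
\]

\begin{lemma}\label{l:acyclic}
The inclusion of $K(I,t)$ in $\Cc(I,t)$, in degree $1$, is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We induct on $\abs{I}$, and then on the size of the family $\{S\mid\xi(S)>t\}$. If the family is empty, both sides are $\tg[I]$. The statement depends only on this family. So, after increasing $t$ slightly and perturbing $\xi$, we may assume that distinct subsets have distinct weights.

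Let $S$ be the member of least weight, $s=\xi(S)$, and $T=I\setminus S$. Both $S$ and $T$ are nonempty, and $\xi(T)<0$. The compositions not having $S$ as a vertex span $\Cc(I,s)$. Those having it give
\[
\Cc(I,t)/\Cc(I,s)\cong\Cc(S,s)\otimes\Cc(T,0).
\]
By induction, the subcomplex has homology $K(I,s)$ in degree $1$, and the quotient has homology $K(S,s)\otimes K(T,0)$ in degree $2$. The connecting map is the product, up to sign.

Take $x\in K(S,s)$ and $y\in K(T,0)$. If $\xi(S')>s$, then $\xi(S'\cap S)>s$ or $\xi(S'\cap T)>0$. Hence $xy\in K(I,s)$, by~\eqref{e:comp}. In the other direction, coassociativity shows that $\Delta_{S,T}$ maps $K(I,s)$ into $K(S,s)\otimes K(T,0)$. Since $\Delta_{S,T}(xy)=x\otimes y$, the connecting map is injective, and its image has the complement
\[
K(I,s)\cap\ker\Delta_{S,T}=K(I,t).
\]
The long exact sequence completes the proof.
\end{proof}

\subsection{The semistable part}

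From now on, a \emph{weight} on $I$ is a function $\xi:I\to\Rb$ with $\xi(I)=0$. A subset $S$ is \emph{null} if $\xi(S)=0$. The \emph{rank} $r(\xi)$ is the dimension of the subspace of $\Rb^I$ spanned by the indicator functions of the null subsets.

Let $\Bc_\xi(\tg)$ be the subcomplex of $\Bc(\tg)[I]$ on the compositions all of whose vertices satisfy $\xi(S)\geq0$. Put
\[
d_\xi(\tg):=\tp\Bc_\xi(\tg).
\]
For $I=\emptyset$, both $d_\xi(\tg)$ and $r(\xi)$ are $0$.

The \emph{semistable part} of $\tg$ is defined on a null set $S$ by
\[
\tg^\xi[S]:=\{x\in\tg[S]\mid\Delta_{A,S\setminus A}(x)=0\text{ whenever }A\subseteq S,\ \xi(A)>0\}.
\]
On all other sets it is $0$.

\begin{proposition}\label{p:semistable}
Let $\tg$ be a Hopf system and $\xi$ a weight on $I$.
\begin{enumerate}
\item The operations of $\tg$ between null sets make $\tg^\xi$ a Hopf system.
\item There are projections $\pi:\tg[S]\to\tg^\xi[S]$, for $S$ null, such that $\pi(xy)=\pi(x)\pi(y)$.
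\item The inclusion $\Bc(\tg^\xi)\to\Bc_\xi(\tg)$ is a quasi-isomorphism.
\item We have $d_\xi(\tg)\leq r(\xi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $x\in\tg^\xi[S]$ and $y\in\tg^\xi[T]$, with $S$ and $T$ null. We use the notation of~\eqref{e:comp}. If $\xi(S')>0$, then $\xi(A)>0$ or $\xi(C)>0$, so $\Delta_{S',T'}(xy)=0$. Thus $\tg^\xi$ is closed under products. It is closed under coproducts between null sets by coassociativity.

It remains to check~\eqref{e:comp} when $S'$ is null. If $A$ is null, then so are $B$, $C$ and $D$, and the axiom is inherited from $\tg$. Otherwise $A$ or $C$ has positive weight, and both sides vanish.

(2) By Lemma~\ref{l:acyclic} with $t=0$,
\[
\tg[S]=\tg^\xi[S]\oplus\sum_{\xi(A)>0}\tg[A]\,\tg[S\setminus A].
\]
The second summands are stable under left and right multiplication by elements on null sets. Let $\pi$ be the projection along them.

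(3) Filter both complexes by the number of null vertices. The associated graded map is a sum, over compositions $(I_1,\dots,I_n)$ into null blocks, of the inclusions
\[
K(I_1,0)\otimes\dots\otimes K(I_n,0)\to\Cc(I_1,0)\otimes\dots\otimes\Cc(I_n,0).
\]
These are quasi-isomorphisms by Lemma~\ref{l:acyclic}.

(4) A composition into null blocks has at most $r(\xi)$ blocks, since their indicator functions are independent. Now apply (3).
\end{proof}

\begin{proposition}\label{p:mono}
If $\tg$ is a connected $q$-Hopf monoid, then $d_\xi(\tg)\leq\hd\tg$ for every weight $\xi$.
\end{proposition}
\begin{proof}
For a module $M$, let $\Bc_\xi(\tg,M)$ be the subcomplex spanned by the spaces~\eqref{e:barM} with $\xi(S_t)\geq0$ for all $t$. It is exact in $M$, and $\Bc_\xi(\tg,\tone)=\Bc_\xi(\tg)$. By Lemma~\ref{l:res}(1), it suffices to show that $\Bc_\xi(\tg,\tg\cdot V)$ has no homology in positive degree.

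This complex is a direct sum of complexes $\Cc_U\otimes V[I\setminus U]$, for $U\subseteq I$. Here $\Cc_U$ involves the chains with $S_n\subseteq U$, and its last tensor factor is $\tg[U\setminus S_n]$. The complex $\Cc_\emptyset$ lies in degree $0$. If $U\neq\emptyset$ and $\xi(U)\geq0$, appending $U$ to the chain gives a contracting homotopy. If $\xi(U)<0$, then $\Cc_U$ is the complex $\Cc(U,0)$ for the function $\xi+\varepsilon$, with $\varepsilon>0$ small, shifted down by one. Lemma~\ref{l:acyclic} applies to it.
\end{proof}

\subsection{Merging two elements}

Write $i\leq_Fj$ if the block of $i$ in $F$ is not later than the block of $j$. Let $\Bc_{i\leq j}(\tg)$ be the subcomplex on the compositions with this property.

\begin{proposition}\label{p:merge}
Let $\tg$ be a Hopf system on $I$ and let $i\neq j$ in $I$. The inclusion $\Bc(\tg/ij)\to\Bc_{i\leq j}(\tg)$ is surjective on homology, and
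\[
\tp\Bc(\tg/ij)\geq\tp\Bc(\tg)-1 .
\]
\end{proposition}
\begin{proof}
Let $\xi$ be $1$ at $i$, $-1$ at $j$, and $0$ elsewhere. Then $\Bc_\xi=\Bc_{i\leq j}$, and the quasi-isomorphism of Proposition~\ref{p:semistable}(3) factors through $\Bc(\tg/ij)$. This proves the first claim.

The subcomplexes $\Bc_{i\leq j}(\tg)$ and $\Bc_{j\leq i}(\tg)$ have sum $\Bc(\tg)$ and intersection $\Bc(\tg/ij)$. Suppose $H_n\Bc(\tg)\neq0$. By the Mayer--Vietoris sequence, either $H_{n-1}\Bc(\tg/ij)\neq0$, or one of the two subcomplexes has homology in degree $n$. In the second case $H_n\Bc(\tg/ij)\neq0$ by the first claim.
\end{proof}

\section{The dimension of a Hadamard product}\label{s:main}

We state the main result and two consequences, and then prove the two inequalities it contains.

\subsection{The formula}

Let $p,q\in\Kb$ be arbitrary.

\begin{theorem}\label{t:main}
Let $\thh$ be a connected $p$-Hopf monoid and $\tk$ a connected $q$-Hopf monoid. Then
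\begin{equation}\label{e:main}
\hd(\thh\times\tk)=\sup\bigl(d_\xi(\thh)+d_{-\xi}(\tk)-r(\xi)\bigr),
\end{equation}
where the supremum is over all finite sets $I$ and all weights $\xi$ on $I$.
\end{theorem}

\begin{corollary}\label{c:min}
We have $\hd(\thh\times\tk)\leq\min(\hd\thh,\hd\tk)$.
\end{corollary}
\begin{proof}
In~\eqref{e:main}, bound one factor by Proposition~\ref{p:semistable}(4) and the other by Proposition~\ref{p:mono}.
\end{proof}

\begin{corollary}\label{c:free}
In characteristic $0$, the monoid $\thh\times\tk$ is free if and only if
\[
d_\xi(\thh)+d_{-\xi}(\tk)\leq r(\xi)+1
\]
for all weights $\xi$ on all finite sets.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main} with Lemma~\ref{l:res}(2).
\end{proof}

If $\tk$ is free, then $d_{-\xi}(\tk)\leq1$, and the condition holds because $d_\xi(\thh)\leq r(\xi)$. This is the situation of~\cite[Theorem~3.2]{AM14}.

\begin{remark}
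The number $r(\xi)-d_\xi(\thh)$ behaves like a depth. In these terms~\eqref{e:main} resembles Auslander's depth formula for tensor products of modules~\cite{Aus}.
\end{remark}

\subsection{The lower bound}

Fix a weight $\xi$ on $I\neq\emptyset$. Put $M=\thh^\xi$, $N=\tk^{-\xi}$ and $r=r(\xi)$. We show that
\begin{equation}\label{e:lower}
d_\xi(\thh)+d_{-\xi}(\tk)-r\ \leq\ \tp\Bc(M\times N)\ \leq\ \hd(\thh\times\tk).
\end{equation}

We have $M\times N\subseteq(\thh\times\tk)^\xi$. By Proposition~\ref{p:semistable}(2), this inclusion has the multiplicative left inverse $\pi\otimes\pi$. Hence $\Bc(M\times N)$ is a direct summand of $\Bc\bigl((\thh\times\tk)^\xi\bigr)$. The second inequality follows from Propositions~\ref{p:semistable}(3) and~\ref{p:mono}.

For the first, place $N$ on a disjoint copy $I'=\{i'\mid i\in I\}$ of $I$. The bar complex is the normalized complex of a simplicial vector space, obtained by allowing empty blocks. The simplicial vector space of $M\boxtimes N$ is the degreewise tensor product of those of $M$ and $N$. By the Eilenberg--Zilber theorem, $\Bc(M\boxtimes N)$ is quasi-isomorphic to $\Bc(M)\otimes\Bc(N)$. Therefore
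\[
\tp\Bc(M\boxtimes N)=d_\xi(\thh)+d_{-\xi}(\tk).
\]

The indicator functions of the null sets span a space of dimension $r$. Choose $R\subseteq I$ with $\abs{R}=r$ such that restriction to $R$ is injective on this space. In $M\boxtimes N$, merge $i$ with $i'$ for each $i\in R$. By Proposition~\ref{p:merge}, this lowers the top degree of the homology by at most $r$.

A composition contributes to the resulting bar complex only if each block has the form $S\sqcup T'$, where $S$ and $T$ are null and $S\cap R=T\cap R$. By the choice of $R$, this forces $S=T$. The resulting complex is thus $\Bc(M\times N)$, and~\eqref{e:lower} follows.

\subsection{The upper bound}\label{ss:upper}

This half of the theorem does not use coproducts. A \emph{coefficient system} $M$ on $I\neq\emptyset$ consists of spaces $M(F)$, one for each composition of $I$, and of transitive maps $M(G)\to M(F)$ for $F\leq G$. A connected monoid gives one through its product. The complexes $\Bc(M)$ and $\Bc_\xi(M)$ are defined as before. Direct sums and tensor products of coefficient systems are taken termwise.

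\begin{proposition}\label{p:upper}
Let $M$ and $N$ be coefficient systems on $I$. If $H_n\Bc(M\otimes N)\neq0$, then there is a weight $\xi$ on $I$ such that
\[
n\leq\tp\Bc_\xi(M)+\tp\Bc_{-\xi}(N)-r(\xi).
\]
\end{proposition}
\begin{proof}
The hyperplanes $\xi(S)=0$ cut the space $\Xi$ of weights into relatively open cones, which we call \emph{faces}. The complexes $\Bc_{\pm\xi}$ and the rank $r(\xi)$ depend only on the face $\sigma$ containing $\xi$, and $\dim\sigma=\abs{I}-r(\sigma)$. If $\tau$ lies in the closure of $\sigma$, then $\Bc_{\pm\sigma}\subseteq\Bc_{\pm\tau}$. Orient the faces. These inclusions, multiplied by the incidence numbers, make
\[
\Fc(M,N):=\bigoplus_\sigma\Bc_\sigma(M)\otimes\Bc_{-\sigma}(N)
\]
a double complex, with $\sigma$ placed in degree $-r(\sigma)$. We use the same symbol for the total complex.

Filter by the dimension of $\sigma$. If $H_n\Fc(M,N)\neq0$, then some $\Bc_\sigma(M)\otimes\Bc_{-\sigma}(N)$ has homology in degree $n+r(\sigma)$, which gives the conclusion. It therefore suffices to prove that
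\begin{equation}\label{e:fourier}
H_n\Fc(M,N)\cong H_n\Bc(M\otimes N).
\end{equation}

Both sides receive a natural map in degree $1$ from $M((I))\otimes N((I))$, where $(I)$ is the composition with one block. On the right, this space is the degree $1$ part of the complex. On the left, send $x\otimes y$ to the sum of its copies over all open faces, oriented coherently. This is a cycle because each wall bounds two open faces.

Let $P_F$ be the coefficient system that is $\Kb$ on the compositions $G\leq F$ and $0$ elsewhere, with identity maps. We first take $M=P_F$ and $N=P_G$.

The complex $\Bc(P_F\otimes P_G)$ is, up to a shift, the augmented chain complex of the simplex on the common vertices of $F$ and $G$. It is acyclic if there is a common vertex. Otherwise it is $\Kb$ in degree $1$.

In the same way, $\Bc_\sigma(P_F)\otimes\Bc_{-\sigma}(P_G)$ is acyclic unless $\sigma$ lies in the open convex cone
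\[
O:=\{\xi\in\Xi\mid \xi(S)<0\text{ on vertices of }F,\ \xi(S)>0\text{ on vertices of }G\}.
\]
In that case it is $\Kb$ in degree $2$. The faces outside $O$ thus span an acyclic subcomplex of $\Fc(P_F,P_G)$. The quotient is the cellular Borel--Moore complex of $O$, shifted so that open faces lie in degree $1$. If $O$ is nonempty, its homology is spanned by the fundamental class, which is the image of the cycle above.

We claim that $O$ is empty exactly when $F$ and $G$ have a common vertex. One direction is clear. Suppose $O$ is empty. By Gordan's theorem of the alternative, there are nonnegative combinations $f$ and $g$ of the indicator functions of the vertices of $F$ and of $G$, not both zero, such that $f-g$ is constant. A nonzero combination of this kind is not constant, so neither $f$ nor $g$ is constant. The set on which $f$ is maximal is also the set on which $g$ is maximal. It is a vertex of both $F$ and $G$.

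It follows that if $M$ and $N$ are direct sums of systems $P_F$, then both sides of~\eqref{e:fourier} vanish for $n\neq1$. For $n=1$ they are the same quotient of $M((I))\otimes N((I))$. They are therefore isomorphic, naturally with respect to all morphisms between such sums.

Morphisms $P_F\to M$ correspond to elements of $M(F)$, so every coefficient system has a resolution by such sums. Choose resolutions $M_\bullet\to M$ and $N_\bullet\to N$. Both $\Fc(M,N)$ and $\Bc(M\otimes N)$ are exact in each variable. Hence both sides of~\eqref{e:fourier} are the homology in degree $n-1$ of the total complex of
\[
H_1\Fc(M_\bullet,N_\bullet)\cong H_1\Bc(M_\bullet\otimes N_\bullet).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The empty set contributes $0$ to both sides of~\eqref{e:main}. On nonempty sets, the two inequalities are~\eqref{e:lower} and Proposition~\ref{p:upper}.
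\end{proof}

\section{Linearized Hopf monoids}\label{s:linearized}

A connected monoid $\thh$ has a \emph{linearized product} if the spaces $\thh[I]$ have bases that are preserved by bijections, contain the unit, and are closed under products. We impose no condition on the coproduct. For such factors, weights can be replaced by set partitions.

\subsection{Cones}

Let $P\subseteq I\times I$. A composition $F$ is \emph{$P$-compatible} if $i\leq_Fj$ for all $(i,j)\in P$. These compositions span a subcomplex $\Bc_P(\tg)$ of $\Bc(\tg)[I]$. For a partition $X$ of $I$, let $\Bc_X(\tg)$ be the subcomplex on the compositions whose blocks are unions of blocks of $X$. It vanishes in degrees above $\abs{X}$. If $P$ is symmetric and $X$ is its set of connected components, then $\Bc_P=\Bc_X$.

Let $\thh$ be a connected $p$-Hopf monoid with linearized product. A basis element $z\in\thh[I]$ \emph{factors along} $F$ if it is a product of basis elements on the successive blocks of $F$. The factors are unique, since products are injective. Hence there is a decomposition of complexes
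\begin{equation}\label{e:split}
\Bc(\thh\times\tk)[I]=\bigoplus_z\ \bigoplus_{F:\ z\text{ factors along }F}\tk(F).
\end{equation}

\begin{proposition}\label{p:cone}
Let $\tg$ be a connected $q$-Hopf monoid, $P\subseteq I\times I$, and $X$ the set of connected components of $P$, viewed as an undirected graph on $I$. Then $\tp\Bc_P(\tg)\leq\hd\tg$, and $\Bc_X(\tg)\to\Bc_P(\tg)$ is surjective on homology.
\end{proposition}
\begin{proof}
Let $\te[I]$ have as basis the linear orders on subsets of $I$. Concatenation and restriction make $\te$ a connected Hopf monoid. For $i\neq j$, the linear order $(i,j)$, viewed in $\te[I]$, factors along $F$ if and only if $i\leq_Fj$. So some Hadamard power $\te^{\times m}$ has a basis element $z$ that factors along exactly the $P$-compatible compositions.

By~\eqref{e:split}, $\Bc_P(\tg)$ is the summand of $\Bc(\te^{\times m}\times\tg)[I]$ indexed by $z$. The first claim follows from Corollary~\ref{c:min}.

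Now let $(i,j)\in P$ with $i\neq j$. Apply Proposition~\ref{p:merge} to $\te^{\times m}\times\tg$ and take the summand indexed by $z$. We find that $\Bc_{P\cup\{(j,i)\}}(\tg)\to\Bc_P(\tg)$ is surjective on homology. Repeat until the relation is symmetric.
\end{proof}

\begin{lemma}\label{l:lattice}
For each basis element $z\in\thh[I]$ there is $P\subseteq I\times I$ such that $z$ factors along $F$ if and only if $F$ is $P$-compatible.
\end{lemma}
\begin{proof}
Let $\Dc$ be the family of subsets $S$ such that $z=xy$ for basis elements $x$ on $S$ and $y$ on $T=I\setminus S$. Suppose also that $z=x'y'$ with $x'$ on $S'$. With the notation of~\eqref{e:comp},
\[
x\otimes y=\Delta_{S,T}(x'y')\in\bigl(\thh[A]\,\thh[B]\bigr)\otimes\bigl(\thh[C]\,\thh[D]\bigr).
\]
These subspaces are spanned by basis elements. So $x$ is a product of basis elements on $A$ and $B$, and $y$ is a product of basis elements on $C$ and $D$. Thus $S\cap S'$ and $S\cup S'$ lie in $\Dc$. The case $S\subseteq S'$ shows, by induction on the number of blocks, that $z$ factors along $F$ exactly when all vertices of $F$ lie in $\Dc$.

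Let $(i,j)\in P$ if every member of $\Dc$ containing $j$ contains $i$. Since $\Dc$ is a sublattice containing $\emptyset$ and $I$, it consists of the lower sets of the preorder $P$. The result follows.
\end{proof}

\subsection{The converse for linearized products}

A partition $X$ is \emph{commuting} for $\thh$ if its blocks carry basis elements that commute pairwise.

It is equivalent to ask that some basis element $z$ factor along every ordering of the blocks of $X$. Indeed, applying a fixed iterated coproduct to $z$ shows, by~\eqref{e:comp}, that all these factorizations have the same factors. Any two of the factors then commute, by injectivity of the product.

\begin{theorem}\label{t:linearized}
Let $\thh$ be a connected $p$-Hopf monoid with linearized product and $\tk$ any connected $q$-Hopf monoid. Then
\[
\hd(\thh\times\tk)=\sup\{\tp\Bc_X(\tk)\mid X\text{ is commuting for }\thh\}.
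\]
\end{theorem}
\begin{proof}
If $X$ is commuting, then $\Bc_X(\tk)$ is a direct summand of $\Bc_X(\thh\times\tk)$, by~\eqref{e:split}. Proposition~\ref{p:cone} gives $\tp\Bc_X(\tk)\leq\hd(\thh\times\tk)$.

Conversely, by Lemma~\ref{l:lattice}, the summand of~\eqref{e:split} indexed by $z$ is a complex $\Bc_P(\tk)$. Its homology is a quotient of that of $\Bc_X(\tk)$, where $X$ is the set of components of $P$. Every ordering of the blocks of $X$ is $P$-compatible, so $X$ is commuting.
\end{proof}

\begin{corollary}\label{c:converse}
Suppose both $\thh$ and $\tk$ have linearized products. Then
\[
\hd(\thh\times\tk)=\min(\hd\thh,\hd\tk).
\]
Moreover, over any field, $\thh\times\tk$ is free if and only if $\thh$ or $\tk$ is free.
\end{corollary}
\begin{proof}
The alternating sum of all orderings of $X$ is a nonzero cycle in $\Bc_X(\wE)$, so $\tp\Bc_X(\wE)=\abs{X}$. Theorem~\ref{t:linearized} with $\wE$ as second factor then gives
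\begin{equation}\label{e:clique}
\hd\thh=\sup\{\abs{X}\mid X\text{ is commuting for }\thh\}.
\end{equation}

Let $n\leq\min(\hd\thh,\hd\tk)$ be finite. Each factor has a commuting partition with $n$ blocks. Let $m$ be a common multiple of the sizes of all these blocks. If two elements commute, then so do relabeled copies of them on disjoint sets. Replacing each element by a product of copies of itself, we see that a partition with $n$ blocks of size $m$ is commuting for both factors. It is then commuting for $\thh\times\tk$, whose product is linearized. So $\hd(\thh\times\tk)\geq n$. With Corollary~\ref{c:min}, this proves the equality.

It remains to see that $\hd\thh\leq1$ implies freeness when the product is linearized. If the lattice $\Dc$ in the proof of Lemma~\ref{l:lattice} has incomparable members $S$ and $S'$, then the partition $\{S\setminus S',S'\setminus S\}$ is commuting. By~\eqref{e:clique}, this cannot happen if $\hd\thh\leq1$. So each $\Dc$ is a chain, and each basis element factors uniquely into indecomposable ones.
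\end{proof}

\begin{remark}
Formula~\eqref{e:clique} is the analogue for species of a known result on free partially commutative monoids; see Polyakova~\cite{Pol} and Husainov~\cite{Hus}.
\end{remark}

\section{Attainable dimensions}\label{s:triples}

A connected $q$-Hopf monoid has dimension $0$ only if it is $\tone$. A Hadamard product of two nontrivial ones is nontrivial, since products are injective. We show that Corollary~\ref{c:min} is the only other constraint. All species in this section are finite-dimensional.

\subsection{Separation}

Let $\tg$ be a connected Hopf monoid and $X$ a partition of $I$. The spaces $\tg(F)$ that occur in $\Bc_X(\tg)$ form a coefficient system $\tg|_X$ on the set $X$. We regard them as subspaces of $\tg[I]$.

A coefficient system $U$ on $X$ \emph{separates} two blocks $Y\neq Y'$ if $U=U^+\oplus U^-$, where
\begin{itemize}
\item $U^+(F)=0$ whenever $Y'$ strictly precedes $Y$ in $F$;
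\item $U^-(F)=0$ whenever $Y$ strictly precedes $Y'$ in $F$.
\end{itemize}
This property survives tensoring with any coefficient system. By the Krull--Schmidt theorem, it also passes to direct summands.

\begin{lemma}\label{l:color}
Let $U$ be a direct summand of $\tg|_X$. Suppose the blocks of $X$ can be colored with $c$ colors so that $U$ separates any two blocks of the same color. Then $\tp\Bc(U)\leq c$.
\end{lemma}
\begin{proof}
We may assume $U$ indecomposable. For each pair of blocks of the same color, $U$ is then equal to $U^+$ or to $U^-$. Hence $U$ is supported on the $P$-compatible compositions, for a relation $P$ that contains all pairs within a block and joins any two blocks of the same color. So $\Bc(U)$ is a direct summand of $\Bc_P(\tg)$, and $P$ has at most $c$ components. Apply Proposition~\ref{p:cone}.
\end{proof}

\subsection{A Hopf monoid with one relation}

Let $\tm$ be the monoid with four generators $x,x',y,y'$ on each singleton, subject to
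\begin{equation}\label{e:relation}
x_iy_j+x'_iy'_j=y_jx_i+y'_jx'_i\qquad(i\neq j).
\end{equation}
The relation says that a sum of commutators of generators vanishes. So $\tm$ is a connected cocommutative Hopf monoid with primitive generators. Let $\omega_{ij}$ be the common value of the two sides. It is nonzero, and it lies in both $\tm[\{i\}]\,\tm[\{j\}]$ and $\tm[\{j\}]\,\tm[\{i\}]$.

\begin{lemma}\label{l:surface}
For any partition $X$ of a finite set $J$, the system $\tm|_X$ separates any two blocks that are not both singletons.
\end{lemma}
\begin{proof}
The space $\tm[J]$ is spanned by words in the generators in which each label occurs once. Call a subset of $J$ \emph{closed} if it is a union of blocks of $X$. A \emph{cut} of a word is a closed set that is the set of labels of a prefix. Declare a word larger than another if it has fewer cuts. Break ties by comparing the letters lexicographically, ignoring labels, with $x>y'>x'>y$.

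Consider the relation~\eqref{e:relation} placed after a prefix with label set $S$. Its largest term is $y'_jx'_i$ if $S\cup\{i\}$ is closed and $S\cup\{j\}$ is not. Otherwise its largest term is $x_iy_j$. Call this the \emph{leading term}, and use the relation to rewrite it in terms of the other three. Rewriting terminates. Two leading terms in a word cannot overlap, since they start with $x$ or $y'$ and end with $y$ or $x'$. Rewritings at disjoint positions commute, since neither changes the label set of the prefix of the other. By the argument of the diamond lemma~\cite{Ber}, the \emph{normal} words, those without leading terms, form a basis of $\tm[J]$.

Call a word \emph{almost normal} if each of its leading terms has a cut between its two letters. For such a leading term, the rule above shows that both $S\cup\{i\}$ and $S\cup\{j\}$ are closed. Hence $S$ and $S\cup\{i,j\}$ are closed, and $\{i\}$ and $\{j\}$ are blocks of $X$. Rewriting this term therefore produces almost normal words. It changes the set of cuts at most by exchanging $S\cup\{i\}$ and $S\cup\{j\}$.

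Let $Y\neq Y'$ be blocks with $\abs{Y}\geq2$. Call a word \emph{negative} if one of its cuts contains $Y'$ but not $Y$, and \emph{positive} otherwise. If $S\cup\{i\}$ or $S\cup\{j\}$ is such a cut, then so is $S\cup\{i,j\}$. So rewriting an almost normal word preserves its sign. Let $U^+$ and $U^-$ be the spans of the positive and negative normal words. Each almost normal word then lies in $U^+$ or in $U^-$, according to its sign.

For $F$ a composition into closed blocks, $\tm(F)$ is spanned by words having the vertices of $F$ as cuts. After rewriting within each block, we may take these words almost normal. So $\tm(F)$ is the direct sum of its intersections with $U^+$ and $U^-$. If $Y'$ strictly precedes $Y$ in $F$, all these words are negative. If $Y$ strictly precedes $Y'$, all are positive, since the cuts of a word are nested.
\end{proof}

\begin{example}
Let $\thh$ be the commutative Hopf monoid of partitions into blocks of size $2$. By~\eqref{e:clique}, $\hd\thh=\infty$. The element $\omega_{ij}$ gives a nonzero cycle of degree $2$ in $\Bc(\tm)[\{i,j\}]$, so $\hd\tm\geq2$. A commuting partition for $\thh$ has no singleton block. Lemma~\ref{l:surface}, Lemma~\ref{l:color} with one color, and Theorem~\ref{t:linearized} give $\hd(\thh\times\tm)=1$. In characteristic $0$, the monoid $\thh\times\tm$ is thus free, although neither factor is.
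\end{example}

\subsection{All triples occur}

\begin{theorem}\label{t:triples}
Let $a,b,c\in\{1,2,\dots,\infty\}$ with $c\leq\min(a,b)$. Over any field, there are finite-dimensional connected cocommutative Hopf monoids $\thh$ and $\tk$ with
\[
\hd\thh=a,\qquad\hd\tk=b,\qquad\hd(\thh\times\tk)=c.
\]
\end{theorem}
\begin{proof}
Put $n_t=\lceil t/2\rceil$. For a nonempty set $A$ of positive integers, put $\nu(A)=\sup_{t\in A}n_t$. We construct Hopf monoids $\thh_A$ such that
\begin{equation}\label{e:family}
\hd\thh_A=\nu(A),\qquad\hd(\thh_A\times\thh_{A'})=\nu(A\cap A')\quad\text{if }A\cap A'\neq\emptyset.
\end{equation}
This suffices. Let $A$ consist of the odd $t$ with $n_t\leq a$ and all $t$ with $n_t\leq c$. Let $A'$ consist of the even $t$ with $n_t\leq b$ and all $t$ with $n_t\leq c$. Then $\nu(A)=a$, $\nu(A')=b$ and $\nu(A\cap A')=c$.

\smallskip
\emph{Construction.} A \emph{level} is a pair $(t,s)$ with $t\in A$ and $1\leq s\leq n_t$. A \emph{tiling} $\lambda$ of $I$ is a partition of $I$ into \emph{tiles}, each assigned a level, such that a tile of level $(t,s)$ has $t!$ elements. Let $J_{t,s}$ be the set of tiles of level $(t,s)$.

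Two tiles are \emph{independent} if their levels are $(t,s)$ and $(t,s')$ with $s\neq s'$. Let $\Gamma[\lambda]$ have as basis the linear orders on the tiles, modulo interchanges of adjacent independent tiles. Define
\[
\thh_A[I]:=\bigoplus_\lambda\ \Gamma[\lambda]\otimes\bigotimes_{t\in A}\ \bigotimes_{1\leq s<s'\leq n_t}\tm[J_{t,s}\cup J_{t,s'}].
\]
All but finitely many tensor factors are $\tm[\emptyset]=\Kb$, and the space is finite-dimensional.

The product takes the union of the tilings and multiplies in each tensor factor, by concatenation in $\Gamma$. The coproduct $\Delta_{S,T}$ is zero unless $S$ is a union of tiles. In that case it is taken in each tensor factor, by restriction in $\Gamma$. The axioms hold factor by factor. Thus $\thh_A$ is a connected cocommutative Hopf monoid.

\smallskip
\emph{Lower bounds.} Let $t\in A$ and $n=n_t$. Take a tiling with tiles $Z_1,\dots,Z_n$ of levels $(t,1),\dots,(t,n)$, and let $X$ be the underlying partition. Then $\Gamma[\lambda]$ has a single basis element $\gamma$. The nonzero element
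\[
u=\gamma\otimes\bigotimes_{s<s'}\omega_{Z_sZ_{s'}}
\]
lies in $\thh_A(F)$ for every ordering $F$ of the tiles. The alternating sum of these copies of $u$ is a nonzero cycle of top degree $n$ in $\Bc_X(\thh_A)$. By Proposition~\ref{p:cone}, $\hd\thh_A\geq n$. If $t\in A\cap A'$, the same argument applies to $u\otimes u$ in $\thh_A\times\thh_{A'}$.

\smallskip
\emph{Upper bounds.} Let $\lambda$ be a tiling and $X$ a partition whose blocks are unions of its tiles. Let $U_\lambda$ be the summand of $\thh_A|_X$ indexed by $\lambda$. It is a tensor product of coefficient systems, one for $\Gamma$ and one for each copy of $\tm$. We claim:
\begin{quote}
If $U_\lambda$ does not separate $Y$ and $Y'$, then the tiles in $Y\cup Y'$ have pairwise distinct levels, all with the same first coordinate $t$.
\end{quote}
A basis element of $\Gamma[\lambda]$ determines the relative order of any two tiles that are not independent. So the factor $\Gamma$ separates $Y$ and $Y'$ unless each tile of $Y$ is independent of each tile of $Y'$. Assume this independence. Then all the tiles share the same $t$. Suppose $Y$ has two tiles of level $(t,s)$, and let $(t,s')$ be the level of a tile of $Y'$. By Lemma~\ref{l:surface}, the factor $\tm[J_{t,s}\cup J_{t,s'}]$ separates $Y$ and $Y'$. The same applies with $Y$ and $Y'$ exchanged, and the claim follows.

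In the situation of the claim, $t!\leq\abs{Y}\leq n_t\,t!<(t+1)!$. So $t$ is determined by $\abs{Y}$.

The complex $\Bc(\thh_A\times\thh_{A'})[I]$ is the direct sum of the complexes $\Bc(U_\lambda\otimes U_{\lambda'})$, over pairs of tilings. Here $X$ is the finest partition whose blocks are unions of tiles of both $\lambda$ and $\lambda'$. If $U_\lambda\otimes U_{\lambda'}$ does not separate $Y$ and $Y'$, then the claim applies to both tilings, with the same $t$. Hence $t\in A\cap A'$.

In each block of $X$ choose a tile of $\lambda$, say of level $(t,s)$. Give the block color $s$ if $t\in A\cap A'$, and color $1$ otherwise. Blocks that are not separated receive different colors. Lemma~\ref{l:color} gives $\hd(\thh_A\times\thh_{A'})\leq\nu(A\cap A')$. The same argument with a single tiling gives $\hd\thh_A\leq\nu(A)$. This proves~\eqref{e:family}.
\end{proof}

\section{Hopf modules and the dimension sequence}\label{s:modules}

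Homological dimension ignores the actions of the symmetric groups, which matter for freeness in positive characteristic. We give a form of Corollary~\ref{c:min} that retains them. The same method applies to dimension sequences.

\subsection{Free resolutions}

Let $\tg$ be a connected $q$-Hopf monoid. A \emph{Hopf module} is a left module $M$ that is also a left comodule, with coaction $\rho_{S,T}:M[S\sqcup T]\to\tg[S]\otimes M[T]$. It must satisfy~\eqref{e:comp} for $y\in M[T]$, with $\rho$ applied to $y$ and to $xy$. Its \emph{coinvariants} are the subspecies $W$ of elements killed by $\rho_{S,T}$ for all $S\neq\emptyset$.

The following is the fundamental theorem of Hopf modules; see~\cite{Tak}, and~\cite{AL13} for its use with species. We include a proof that covers $q=0$.

\begin{lemma}\label{l:fundamental}
The action $\tg\cdot W\to M$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $\rho_S=\rho_{S,I\setminus S}$. Let $x\in\tg[S]$ and $w\in W[I\setminus S]$. By~\eqref{e:comp}, $\rho_{S'}(xw)=0$ unless $S'\subseteq S$, and $\rho_S(xw)=x\otimes w$. Injectivity follows by considering a maximal $S$ that occurs in an element of $(\tg\cdot W)[I]$.

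Given $0\neq m\in M[I]$, let $n$ be the largest size of a set $S$ with $\rho_S(m)\neq0$. By coassociativity, $\rho_S(m)\in\tg[S]\otimes W[I\setminus S]$ whenever $\abs{S}=n$. Subtracting from $m$ the images of these tensors gives either zero or an element with smaller $n$. Surjectivity follows by induction.
\end{proof}

\begin{theorem}\label{t:resolution}
Let $\thh$ be a connected $p$-Hopf monoid and $\tk$ a connected $q$-Hopf monoid. Suppose there are species $V_1,\dots,V_d$ and an exact sequence of left $\tk$-modules
\[
0\to\tk\cdot V_d\to\dots\to\tk\cdot V_1\to\tk\to\tone\to0 .
\]
Then $\thh\times\tk$ admits such a sequence of the same length.
\end{theorem}
\begin{proof}
Apply the exact functor $\thh\times(-)$. Since $\thh$ is connected, $\thh\times\tone=\tone$. The coproduct of $\tk$ makes each $\tk\cdot V_i$ a Hopf module over $\tk$. Also, $\thh$ is a Hopf module over itself. Tensoring the two instances of~\eqref{e:comp} shows that $\thh\times(\tk\cdot V_i)$ is a Hopf module over $\thh\times\tk$. It is free by Lemma~\ref{l:fundamental}.
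\end{proof}

By Lemma~\ref{l:res}(2), the case $d=1$ is~\cite[Theorem~3.2]{AM14}, over any field.

\subsection{The dimension sequence}

The \emph{cumulants} $\kappa_n$ of a sequence $(a_n)_{n\geq0}$ with $a_0=1$ are defined by
\[
\sum_{n\geq1}\kappa_n\frac{x^n}{n!}=\log\sum_{n\geq0}a_n\frac{x^n}{n!}.
\]

\begin{theorem}\label{t:cumulants}
A sequence is the dimension sequence of a finite-dimensional connected $q$-Hopf monoid, for some $q$, if and only if its cumulants are nonnegative integers.
\end{theorem}
\begin{proof}
Let $\thh$ have dimension sequence $a_n$. Put $M[I]=\thh[I\sqcup\{*\}]$. The product of $\thh$ and the maps $\Delta_{S,T\sqcup\{*\}}$ make $M$ a Hopf module. Let $w_n$ be the dimension sequence of its coinvariants. By Lemma~\ref{l:fundamental},
\[
a_{n+1}=\sum_{i=0}^n\binom{n}{i}a_{n-i}\,w_i .
\]
This says that $\kappa_{n+1}=w_n$.

Conversely, take a positive species with dimension sequence $\kappa_n$. The free commutative Hopf monoid on it~\cite[Section~11.3]{AM10} has dimension sequence $a_n$.
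\end{proof}

For $q=1$ and characteristic $0$, the theorem is not new. It follows from the Poincar\'e--Birkhoff--Witt theorem for species, by the method of Aguiar and Lauve~\cite{AL15}. The proof above applies to every $q$ and every field.

We close with a comparison. Aguiar and Mahajan~\cite[Theorem~4.4]{AM14} show that the coefficients $b_n$ of $1-1/\sum_n a_nx^n$ are nonnegative, and they observe that this condition is not sufficient. Now $a_n$ is the sum of $\prod_{Y\in X}\kappa_{\abs{Y}}$ over all partitions $X$ of $\{1,\dots,n\}$. It follows that $b_n$ is the same sum over the partitions for which no proper nonempty initial interval is a union of blocks. Hence Theorem~\ref{t:cumulants} implies their condition. The inequality $a_3\geq3a_2a_1-2a_1^3$ of~\cite{AL13} is the statement $\kappa_3\geq0$.

\end{document}
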